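\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{palatino}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\levi}{\mathfrak{l}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ql}{\overline{\mathbf{Q}}_l}
\newcommand{\flag}{\mathcal{B}}
\newcommand{\orbit}{\mathcal{O}}
\newcommand{\nil}{\mathcal{N}}
\newcommand{\spr}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\pt}{\mathrm{pt}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
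\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Solomon's theorem for Springer fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\flag_e$ be the Springer fiber of a nilpotent element $e$ in a simple Lie algebra, and let $V$ be the reflection representation of the Weyl group $W$. We prove Sommers' conjecture that
$$(H^*(\flag_e)\otimes \wedge^* V)^W$$
is an exterior algebra on $(H^*(\flag_e)\otimes V)^W$, except for one orbit in $F_4$ and one in $E_8$. For these two orbits we show that there is exactly one additional relation, and that it comes from the cuspidal local system. The conjecture was known in types $A$, $B$ and $C$.

The main step is a uniform proof that the algebra is generated in exterior degree one. We also determine all representations of $W$ that can replace $V$ in this statement.

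Finally, for $e$ regular in a Levi subalgebra, we identify the torus-equivariant version of $(H^*(\flag_e)\otimes V)^W$ with the module of logarithmic vector fields of the corresponding restricted hyperplane arrangement.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected simple group of adjoint type and rank $n$ over an algebraically closed field of good (possibly zero) characteristic. We write $\g$ for its Lie algebra, $W$ for its Weyl group, and $V$ for the reflection representation. Cohomology and representations have coefficients in $\ql$, where $l$ is invertible in the ground field.

Let $e\in\g$ be nilpotent, with Springer fiber $\flag_e$ and component group $A(e)=Z_G(e)/Z_G^0(e)$. The ring $H^*(\flag_e)$ lives in even degrees, and $W\times A(e)$ acts on it by ring automorphisms. We normalize Springer's action \cite{springer} as in \cite{lusztig:green}, so that $H^0(\flag_e)$ is trivial. For a finite-dimensional representation $U$ of $W$, put
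$$M_e(U)=(H^*(\flag_e)\otimes U)^W.$$
Then $M_e(\wedge^*U)$ is a bigraded algebra, and multiplication defines an $A(e)$-equivariant homomorphism
$$\psi_{e,U}:\wedge^* M_e(U)\longrightarrow M_e(\wedge^*U).$$
We abbreviate $\psi_{e,V}$ to $\psi_e$. Solomon's theorem on invariant differential forms \cite{solomon} says that $\psi_0$ is an isomorphism. The subject of this paper is the following conjecture, in which we call the orbits $F_4(a_3)$ in $F_4$ and $E_8(a_7)$ in $E_8$ the \emph{exceptional orbits}.

\begin{conjecture}[Sommers {\cite[Conjecture 1]{sommers}}]\label{conj}
The map $\psi_e$ is an isomorphism unless $e$ lies in an exceptional orbit.
\end{conjecture}

Henderson \cite{henderson} proved this in type $A$, and in types $B$ and $C$ for $e$ regular in a Levi subalgebra. Sommers \cite{sommers} extended Henderson's argument to all $e$ in types $B$ and $C$, and reported a verification for the minimal orbit in every type. Henderson's method needs the generators to come from the cohomology of the flag variety, and this already fails in $D_4$. We know of no later progress on the conjecture.

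The graded character of $M_e(\wedge^*V)$, on the other hand, is known. Give $H^{2m}(\flag_e)$ the weight $q^m$ and write
$$M_e(V)=q^{m_1}\pi_1+\dots+q^{m_s}\pi_s,$$
with each $\pi_j$ an irreducible representation of $A(e)$. The next result is the main theorem of \cite{sommers}. It settled a conjecture of Lehrer and Shoji \cite{lehrer-shoji}, and it underlies the work of Reiner and Sommers on $q$-Kreweras numbers \cite{reiner-sommers}.

\begin{theorem}[Sommers {\cite[Theorem 2]{sommers}}]\label{thm:count}
The $\pi_j$ can be numbered so that $\pi_1,\dots,\pi_{s-1}$ are trivial. Put $d=\dim\pi_s-1$ for the exceptional orbits and $d=\dim\pi_s$ for the others. Then, as graded representations of $A(e)$,
$$\sum_{i=0}^n M_e(\wedge^iV)\,y^i=\Big(\sum_{i=0}^d y^iq^{im_s}\wedge^i\!\pi_s\Big)\prod_{j=1}^{s-1}(1+yq^{m_j}).$$
(The right side is $1$ when $s=0$.)
\end{theorem}

This theorem carries no information about products. Our main result determines the algebra for every $e$.

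\begin{theorem}\label{thm:main}
Conjecture \ref{conj} is true. For the two exceptional orbits, $\psi_e$ is surjective and its kernel is the ideal generated by the line $\wedge^{\dim \pi_s}\pi_s$.
\end{theorem}

Surjectivity for the exceptional orbits was also anticipated in \cite{sommers}. For those orbits the kernel is the cuspidal part of $\wedge^*M_e(V)$. Corollary \ref{cor:sheaf} gives a version of Theorem \ref{thm:main} for sheaves on the nilpotent cone.

Theorem \ref{thm:main} will follow from Theorem \ref{thm:count} and a general surjectivity statement. Call $U$ \emph{amenable} if every reflection in $W$ fixes a subspace of codimension at most one in $U$. Examples are $V$, the linear characters, and the reflection representations of the quotients $S_n$ of $W(B_n)$ and $S_3$ of $W(F_4)$.

\begin{theorem}\label{thm:onto}
The map $\psi_{e,U}$ is surjective for every nilpotent $e$ if and only if $U$ is amenable.
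\end{theorem}

For $e=0$ this goes back to Orlik and Solomon \cite{os:unitary}; the term amenable is from \cite{lehrer-michel}.

The last result concerns an element $e$ that is regular in a standard Levi subalgebra $\levi_J$. Let $Z$ be the connected center of the corresponding Levi subgroup, and let $\cA^J$ be the arrangement cut out on $V^{W_J}$ by the root hyperplanes. Sommers asked whether Conjecture \ref{conj} is related to the freeness of $\cA^J$ (see the remarks in the last section of \cite{sommers}). The answer is yes.

\begin{theorem}\label{thm:levi}
Let $e$ be regular in $\levi_J$.
\begin{enumerate}
\item If $U$ is amenable, then $(H_Z^*(\flag_e)\otimes\wedge^*U)^W$ is the exterior algebra over $H_Z^*(\pt)$ on the free module $(H_Z^*(\flag_e)\otimes U)^W$, and $\psi_{e,U}$ is an isomorphism.
\item The module $(H_Z^*(\flag_e)\otimes V)^W$ is isomorphic, as a graded module, to the module $D(\cA^J)$ of logarithmic vector fields of $\cA^J$.
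\end{enumerate}
\end{theorem}

We prove Theorem \ref{thm:levi}(1) first, by localization. We then realize $\psi_{e,U}$ as the stalk of a morphism of complexes on the nilpotent cone. By Theorem \ref{thm:levi}(1), this morphism is an isomorphism at zero and at the root vectors. The remaining orbits contribute only in codimension at least two over the ring $H_G^*(\pt)$. This allows us to split the induced map on $\Hom$ spaces, and the splitting forces surjectivity on every stalk.

The proofs of Theorems \ref{thm:onto} and \ref{thm:levi} use no case analysis beyond the standard facts recalled in Section \ref{sec:sheaf}. The proof of Theorem \ref{thm:main} is not uniform in this sense, since Theorem \ref{thm:count} was proved type by type.

\section{The Springer sheaf}\label{sec:sheaf}

\subsection{Standard facts}\label{sec:facts}

Fix a maximal torus and a Borel subgroup $T\subset B$, with simple roots $\Pi$. Let $\mathfrak n$ be the Lie algebra of the unipotent radical of $B$, and let $\flag=G/B$. We take $V=X_*(T)\otimes\ql$ and ignore Tate twists. Thus
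$$H_G^*(\flag)=S:=S^*(V^*),\qquad H_G^*(\pt)=R:=S^W.$$

Let $\nil$ be the nilpotent cone and $D_G^b(\nil)$ its equivariant derived category \cite{bernstein-lunts}. All functors are derived. We put $\Hom^*(\cF,\cE)=\bigoplus_m\Hom(\cF,\cE[m])$. This is an $R$-module, and composition is $R$-bilinear. For $f\in\Hom^*(\cF,\cE)$, we denote by $f_e:H^*(\cF_e)\to H^*(\cE_e)$ the induced map on the cohomology of the stalks at $e$.

The Springer sheaf is $\spr=\mu_*\ql$, where $\mu:G\times^B\mathfrak n\to\nil$ is the Springer resolution. It carries an action of $W$. For a representation $U$ of $W$ we set
$$\spr_U=(\spr\otimes U)^W,\qquad\text{so that}\qquad H^*((\spr_U)_e)=M_e(U).$$
We need the following facts.

\begin{enumerate}
\item[(S1)] Springer fibers are connected and have no odd cohomology (\cite{dlp}, \cite[\S24]{lusztig:V}). The complex $\spr$ is Verdier self-dual up to an even shift.

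\item[(S2)] For $\chi$ irreducible, $\spr_\chi$ is a shift of $\IC(\orbit_\chi,\cL_\chi)$, where $\orbit_\chi$ is a nilpotent orbit and $\cL_\chi$ is an irreducible equivariant local system on it \cite{borho-mac}. We call the $\cL_\chi$ the \emph{Springer local systems}.

\item[(S3)] The action of $W$ on $H_G^*(\nil,\spr)=S$ is the usual one. Indeed, $S=H_G^*(G\times^B\operatorname{Lie} B)$ injects into the equivariant cohomology of the regular semisimple part, on which $W$ acts by deck transformations.

\item[(S4)] The $R$-module $\Hom^*(\spr,\spr)$ is free of finite rank. Indeed, it is the equivariant Borel--Moore homology of the Steinberg variety \cite[\S8.6]{chriss-ginzburg}. That variety is stratified by vector bundles over the $G$-orbits in $\flag\times\flag$, and each stratum contributes a copy of $S$ in even degrees.

\item[(S5)] There is an orthogonal decomposition $D_G^b(\nil)=D_0\oplus D_1$, where $D_0$ is generated by the $\spr_\chi$ and $D_1$ by the other simple perverse sheaves. This is part of the decomposition by cuspidal data due to Lusztig and Rider--Russell \cite[Theorem 3.5]{rider-russell}.
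\end{enumerate}

\subsection{Complexes on one orbit}

Let $j:\orbit\to\nil$ be the inclusion of the orbit of $e$. Equivariant local systems on $\orbit$ correspond to representations of $A(e)$. For two of them,
\begin{equation}\label{eq:orbit}
\Hom^*(\cL,\cL')=\big(H^*_{Z_G^0(e)}(\pt)\otimes\Hom(\cL_e,\cL'_e)\big)^{A(e)}.
\end{equation}
The ring $H^*_{Z_G^0(e)}(\pt)$ is a polynomial ring on $\rank Z_G(e)$ generators of even degree. This has two consequences.

First, call a complex \emph{even} if its cohomology sheaves vanish in odd degrees. By (\ref{eq:orbit}), an even complex on $\orbit$ is a direct sum of evenly shifted irreducible local systems, and $\Hom^*$ between two even complexes on $\orbit$ vanishes in odd degrees. By (S1), both $j^*\spr_U$ and $j^!\spr_U$ are even.

Second, let $\p_e$ be the kernel of $R\to H^*_{Z_G^0(e)}(\pt)$. It is a prime ideal, and
\begin{equation}\label{eq:height}
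\operatorname{ht}\p_e\geq n-\rank Z_G(e).
\end{equation}
It annihilates (\ref{eq:orbit}). Hence some power of $\p_e$ annihilates $\Hom^*$ between any two given objects of $D^b_G(\orbit)$.

\begin{lemma}\label{lem:block}
Let $\cL$ be an irreducible equivariant local system on $\orbit$ that is not a Springer local system. Then $j_!\cL$ lies in $D_1$. Moreover, for every $U$ we have $\Hom^*(\cL,j^!\spr_U)=0$, and $\cL_e$ does not occur in $M_e(U)$.
\end{lemma}

\begin{proof}
The objects $j_!\cL$ and $j_*\cL$ have only scalar endomorphisms, so each lies in $D_0$ or in $D_1$. There are nonzero maps from $j_!\cL$ to a shift of $\IC(\orbit,\cL)$, and from that shift to $j_*\cL$. Hence both objects lie in $D_1$. By adjunction, $\Hom^*(\cL,j^!\spr_U)$ and $\Hom^*(j^*\spr_U,\cL)$ vanish. The last claim follows because $j^*\spr_U$ is a direct sum of shifted local systems.
\end{proof}

\section{Elements regular in a Levi subalgebra}\label{sec:levi}

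In this section we prove Theorem \ref{thm:levi}(1). The description of $H_Z^*(\flag_e)$ through fixed points was developed in \cite{goresky-mac}, \cite{kumar-procesi} and \cite{carrell-kaveh}, when $H^*(\flag)\to H^*(\flag_e)$ is surjective. We do not assume surjectivity.

\subsection{Restriction to fixed points}

Fix $J\subset\Pi$. Let $L$ be the corresponding Levi subgroup, $Z$ its connected center, and $e\in\levi_J\cap\mathfrak n$ a regular nilpotent element of $\levi_J$. Put $X=V^{W_J}$ and $S_X=S^*(X^*)=H_Z^*(\pt)$. We write $x$ for a variable point of $X$.

The algebra $\bH=H_Z^*(\flag_e)$ is the $Z$-equivariant cohomology of the stalk $\spr_e$, so $W$ acts on it $S_X$-linearly. By (S1), it is a free $S_X$-module, and its reduction modulo the augmentation ideal is $H^*(\flag_e)$.

The components of $\flag^Z$ are the varieties $LwB/B$, for $w\in W_J\backslash W$. Each is a flag variety of $L$, and so meets $\flag_e$ in exactly one point. By the localization theorem, restriction to these points is an injective algebra homomorphism
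\begin{equation}\label{eq:loc}
\bH\hookrightarrow\Fun(W_J\backslash W,S_X).
\end{equation}
We regard elements of $\bH$ as functions on $W$. The image in $\bH$ of $g\in S=H_G^*(\flag)$ is the function $u\mapsto g(u^{-1}x)$. Let $\bH_0\subset\bH$ be the $S_X$-subalgebra generated by these functions.

For a prime ideal $\p$ of $S_X$, let $W_\p$ be the pointwise stabilizer in $W$ of the subvariety of $X$ defined by $\p$. It is a parabolic subgroup containing $W_J$, and $W_{(0)}=W_J$.

\begin{lemma}\label{lem:idempotent}
The characteristic function $\epsilon$ of $W_\p$ belongs to the localization $(\bH_0)_\p$.
\end{lemma}

\begin{proof}
For each $w\notin W_\p$, choose $\lambda_w\in V^*$ with $\lambda_w(x-w^{-1}x)\notin\p$. The function
$$h(u)=\prod_{w\notin W_\p}\lambda_w(u^{-1}x-w^{-1}x)$$
lies in $\bH_0$ and vanishes outside $W_\p$. For $u\in W_\p$ we have $h(u)\equiv h(1)\not\equiv0$ modulo $\p$. Therefore $\epsilon=1-\prod_{u\in W_\p}\big(1-h/h(u)\big)$ lies in $(\bH_0)_\p$.
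\end{proof}

Let $W$ act on functions by $(wh)(u)=h(uw)$. By (S3), $\bH_0$ is $W$-stable and (\ref{eq:loc}) is equivariant on $\bH_0$. Apply the lemma with $\p=(0)$ and translate by $W$. It follows that $\bH_0$, $\bH$ and $\Fun(W_J\backslash W,S_X)$ coincide over the fraction field of $S_X$. Hence (\ref{eq:loc}) is equivariant on all of $\bH$. In particular, $W$ acts on $\bH$ by algebra automorphisms.

For any representation $U$, put $\tM(U)=(\bH\otimes U)^W$. This is a graded free $S_X$-module whose reduction is $M_e(U)$. An element $\xi\in\tM(U)$ satisfies $\xi(w)=w^{-1}\xi(1)$. So evaluation at $1\in W$ is an embedding
\begin{equation}\label{eq:eval}
\tM(U)\hookrightarrow S_X\otimes U^{W_J}.
\end{equation}
It is compatible with products, and it becomes an isomorphism over the fraction field.

Now let $\p$ be any prime, and put $W'=W_\p$ and $\bH'=\epsilon\bH_\p$. The $W$-translates of $\epsilon$ are orthogonal idempotents with sum $1$, and the stabilizer of $\epsilon$ is $W'$. Thus multiplication by $\epsilon$ gives isomorphisms
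\begin{equation}\label{eq:local}
\tM(U)_\p\simeq(\bH'\otimes U)^{W'},
\end{equation}
compatible with products and with evaluation at $1$.

\subsection{\texorpdfstring{Proof of Theorem \ref{thm:levi}(1)}{The exterior algebra}}

Let $U$ be amenable. For a reflection $r$ we have $(\wedge^iU)^r=\wedge^i(U^r)$. Exterior powers commute with intersections of subspaces, so
\begin{equation}\label{eq:amenable}
(\wedge^iU)^{W_J}=\wedge^i(U^{W_J}).
\end{equation}
The same holds for any $W_J$-stable subspace of $U$.

By (\ref{eq:eval}) and (\ref{eq:amenable}), the product map
$$\wedge^i_{S_X}\tM(U)\longrightarrow\tM(\wedge^iU)$$
is an isomorphism over the fraction field. Both sides are free, so it suffices to show that the map is an isomorphism at every prime $\p$ of height one. Its determinant will then be a unit.

Fix such a $\p$, and let $A=(S_X)_\p$ and $W'=W_\p$. The fixed space of $W'$ has codimension at most one in $X$. So $W'$ is generated by $W_J$ and at most one further reflection. Decompose $U=U_0\oplus U_1$ as a representation of $W'$, with $U_0=U^{W'}$. Since $U_1^{W'}=0$ and the further reflection fixes a subspace of codimension at most one,
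$$\dim U_1^{W_J}\leq1.$$

Evaluation at $1$ embeds $(\bH'\otimes\wedge^kU_1)^{W'}$ in $A\otimes\wedge^k(U_1^{W_J})$. So this module is $A$ for $k=0$, is a free module $P$ of rank at most one for $k=1$, and is zero for $k\geq2$. Consequently
$$(\bH'\otimes\wedge^*U)^{W'}=\wedge^*U_0\otimes(A\oplus P)=\wedge_A^*\big((A\otimes U_0)\oplus P\big)=\wedge_A^*\big((\bH'\otimes U)^{W'}\big).$$
By (\ref{eq:local}), this is the required statement at $\p$. Reducing modulo the augmentation ideal of $S_X$ shows that $\psi_{e,U}$ is an isomorphism. \qed

\section{\texorpdfstring{Proof of Theorem \ref{thm:onto}}{Surjectivity}}\label{sec:onto}

\subsection{A filtration on morphisms}

The filtration in this subsection is standard in the theory of parity sheaves \cite[\S2]{jmw}. For extension algebras it gives Kato's filtration of projective modules \cite{kato}. We will apply it to a complex that is not known to be semisimple.

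Number the nilpotent orbits $\orbit_1,\orbit_2,\dots$ so that each union $\nil_k=\orbit_1\cup\dots\cup\orbit_k$ is closed. Let $j_k:\orbit_k\to\nil$ be the inclusion. For a complex $\cF$, let $\cF_{\leq k}$ be its restriction to $\nil_k$, extended by zero. There are distinguished triangles
\begin{equation}\label{eq:triangle}
j_{k!}j_k^*\cF\longrightarrow\cF_{\leq k}\longrightarrow\cF_{\leq k-1}\longrightarrow.
\end{equation}

Suppose that $\cF$ is even and that $\cE=\spr_\chi$ with $\chi$ irreducible. Then each $\Hom^*(j_k^*\cF,j_k^!\cE)$ vanishes in odd degrees. By induction on $k$, so does $\Hom^*(\cF_{\leq k},\cE)$, and (\ref{eq:triangle}) gives short exact sequences
\begin{equation}\label{eq:ses}
0\to\Hom^*(\cF_{\leq k-1},\cE)\to\Hom^*(\cF_{\leq k},\cE)\to\Hom^*(j_k^*\cF,j_k^!\cE)\to0.
\end{equation}
We may therefore regard $\Hom^*(\cF_{\leq k},\cE)$ as a submodule of $\Hom^*(\cF,\cE)$. It is the whole module if either $\cF$ or $\cE$ is supported on $\nil_k$.

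\begin{lemma}\label{lem:factor}
Let $\cF$ be even, let $\cE=\spr_\chi$, and let $e\in\orbit_\chi$.
\begin{enumerate}
\item Every element of $\Hom^*(\cF_{\leq k},\cE)$ is a sum of composites $a\circ g$, with $g\in\Hom^*(\cF,\spr_{\chi'})$, $a\in\Hom^*(\spr_{\chi'},\cE)$ and $\orbit_{\chi'}\subset\nil_k$.
\item Every $A(e)$-equivariant linear map $H^*(\cF_e)\to H^*(\cE_e)$ equals $f_e$ for some $f\in\Hom^*(\cF,\cE)$.
\item If $f\in\Hom^*(\cF,\cE)$ and $f_e=0$, then $f$ is a sum of composites $a\circ g$ through objects $\spr_{\chi'}$, each with $a_e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $j_k^*\cF$ as a direct sum of shifts of irreducible local systems $\cL_t$, with projections $p_t\in\Hom^*(j_k^*\cF,\cL_t)$. Let $f\in\Hom^*(\cF_{\leq k},\cE)$. Its image under the last map of (\ref{eq:ses}) has the form $\sum_t b_t\circ p_t$, with $b_t\in\Hom^*(\cL_t,j_k^!\cE)$. By Lemma \ref{lem:block}, $b_t=0$ unless $\cL_t$ is a Springer local system, say $\cL_t=\cL_{\chi_t}$.

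For such a $t$, the complex $\spr_{\chi_t}$ is supported on $\nil_k$, and $j_k^*\spr_{\chi_t}=j_k^!\spr_{\chi_t}$ is a shift of $\cL_t$. By (\ref{eq:ses}) for the pair $(\cF,\spr_{\chi_t})$, we can lift $p_t$ to some $g_t\in\Hom^*(\cF,\spr_{\chi_t})$. By (\ref{eq:ses}) for the pair $(\spr_{\chi_t},\cE)$, we can lift $b_t$ to some $a_t\in\Hom^*(\spr_{\chi_t},\cE)$. Then
\begin{equation}\label{eq:remainder}
f-\sum_t a_t\circ g_t\in\Hom^*(\cF_{\leq k-1},\cE),
\end{equation}
and (1) follows by induction on $k$.

(2) Take $k$ with $\orbit_k=\orbit_\chi$. Then $j_k^!\cE=j_k^*\cE$, and (\ref{eq:ses}) says that the restriction $\Hom^*(\cF,\cE)\to\Hom^*(j_k^*\cF,j_k^*\cE)$ is surjective. Both complexes on $\orbit_k$ are direct sums of shifted local systems, so (2) follows.

(3) Keep this $k$ and carry out the construction in (1). The maps $(p_t)_e$ are the projections of a direct sum decomposition of $H^*(\cF_e)$. So $f_e=0$ implies $(a_t)_e=(b_t)_e=0$ for all $t$. By (1), the remainder (\ref{eq:remainder}) is a sum of composites through objects $\spr_{\chi'}$ supported on $\nil_{k-1}$. These objects have zero stalk at $e$.
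\end{proof}

\subsection{A criterion for surjectivity}

The next proposition is the heart of the paper.

\begin{proposition}\label{prop:criterion}
Let $\cF\in D_G^b(\nil)$ be even, let $U$ be any representation of $W$, and let $\theta:\cF\to\spr_U$ be a morphism. Suppose that $\theta_e$ is bijective whenever $\rank Z_G(e)\geq n-1$. Then $\theta_e$ is surjective for every $e$.
\end{proposition}

\begin{proof}
For each irreducible $\chi$, consider the map
$$\theta^*:\Hom^*(\spr_U,\spr_\chi)\longrightarrow\Hom^*(\cF,\spr_\chi),\qquad h\mapsto h\circ\theta.$$
Its source is a graded projective $R$-module by (S4), and so is free. We first construct left inverses to these maps.

Let $\cC$ be a cone of $\theta$. If $\cC$ has nonzero stalk at $e$, then $\p_e$ has height at least two, by the hypothesis and (\ref{eq:height}). The triangles (\ref{eq:triangle}) for $\cC$ show that $\Hom^*(\cC,\spr)$ is annihilated by a product of such primes. This product is contained in no prime of height one, so it contains two nonzero coprime elements $u$ and $v$ of the polynomial ring $R$. Both annihilate the kernel and cokernel of $\theta^*$, for every $\chi$. In particular $\theta^*$ is injective, since its source is free.

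Given $f\in\Hom^*(\cF,\spr_\chi)$, write $uf=\theta^*(h_1)$ and $vf=\theta^*(h_2)$. Injectivity gives $vh_1=uh_2$. Since $u$ and $v$ are coprime and the module is free, $h_1$ is divisible by $u$. So there is a unique element $\rho(f)\in\Hom^*(\spr_U,\spr_\chi)$ with
$$uf=u\,\rho(f)\circ\theta.$$
By uniqueness, $\rho$ is additive and satisfies
\begin{equation}\label{eq:rho}
\rho(h\circ\theta)=h,\qquad\rho(a\circ g)=a\circ\rho(g)
\end{equation}
for all $h\in\Hom^*(\spr_U,\spr_\chi)$, $g\in\Hom^*(\cF,\spr_{\chi'})$ and $a\in\Hom^*(\spr_{\chi'},\spr_\chi)$.

Now suppose that $\theta_e$ is not surjective, and choose an irreducible quotient of its cokernel as a representation of $A(e)$. By Lemma \ref{lem:block}, this quotient is the stalk of $\cL_\chi$ for some $\chi$ with $e\in\orbit_\chi$. By Lemma \ref{lem:factor}(2), applied to the even complex $\spr_U$, there is $h\in\Hom^*(\spr_U,\spr_\chi)$ with
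$$h_e\neq0\qquad\text{and}\qquad(h\circ\theta)_e=0.$$
Lemma \ref{lem:factor}(3) gives $h\circ\theta=\sum_ta_t\circ g_t$ with all $(a_t)_e=0$. Applying (\ref{eq:rho}), we obtain
$$h=\sum_ta_t\circ\rho(g_t).$$
Hence $h_e=0$, a contradiction.
\end{proof}

\subsection{End of the proof}\label{sec:theta}

Let $U$ be amenable. Define $\wedge^i\spr_U$ to be the direct summand of $\spr_U^{\otimes i}$ on which the symmetric group $S_i$ acts by the sign character. Because $\spr_U$ is even, $\wedge^i\spr_U$ is even, and its stalk cohomology at $e$ is $\wedge^iM_e(U)$. Let $\theta^i$ be the composite
$$\wedge^i\spr_U\longrightarrow\spr^{\otimes i}\otimes U^{\otimes i}\longrightarrow\spr\otimes\wedge^iU\longrightarrow\spr_{\wedge^iU}.$$
Here the first map is the inclusion, the second is given by the cup product on $\spr=\mu_*\ql$ and the exterior product on $U$, and the third is averaging over $W$. A product of invariants in $H^*(\flag_e)\otimes\wedge^*U$ is already invariant. So, up to a nonzero scalar, $\theta^i_e$ is the part of $\psi_{e,U}$ in exterior degree $i$.

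Suppose that $\rank Z_G(e)\geq n-1$. The centralizer in $\g$ of a maximal torus of $Z_G(e)$ is then a Levi subalgebra of semisimple rank at most one that contains $e$. So $e$ is either zero or regular in this Levi subalgebra. In both cases $\theta^i_e$ is bijective by Theorem \ref{thm:levi}(1). Proposition \ref{prop:criterion} now shows that $\psi_{e,U}$ is surjective for all $e$.

For the converse we recall the classical argument at $e=0$. Since $H^*(\flag)$ is the regular representation, both sides of $\psi_{0,U}$ have dimension $2^{\dim U}$. If the map is surjective, it is therefore bijective. Then the sum of the $q$-degrees of a homogeneous basis of $M_0(U)$ equals the $q$-degree of the line $M_0(\det U)$. By Gutkin's formula \cite{gutkin}, the first number is $\sum_r\codim U^r$, summed over the reflections $r\in W$. By the same formula, the second is the number of $r$ for which $\codim U^r$ is odd. Equality forces $\codim U^r\leq1$ for all $r$. \qed

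\section{\texorpdfstring{Proof of Theorem \ref{thm:main}}{The conjecture}}

\subsection{The relations}

By Theorem \ref{thm:onto}, $\psi_e$ is surjective. If $e$ is not in an exceptional orbit, Theorem \ref{thm:count} gives
$$\dim M_e(\wedge^*V)=2^{\dim M_e(V)}.$$
So $\psi_e$ is bijective, and Conjecture \ref{conj} is proved.

Let $e$ lie in an exceptional orbit. Write $M_e(V)=M'\oplus\pi_s$, where $M'$ has dimension $s-1$ and trivial $A(e)$-action. The ideal of $\wedge^*M_e(V)$ generated by the top exterior power of $\pi_s$ is
$$I=\wedge^*M'\otimes\wedge^{\dim\pi_s}\pi_s.$$
It has dimension $2^{s-1}$, and $A(e)$ acts on it by $\det\pi_s$. This character does not occur in $H^*(\flag_e)$, as noted after Theorem 2 in \cite{sommers}. Thus $I\subset\ker\psi_e$. By Theorem \ref{thm:count},
$$\dim M_e(\wedge^*V)=2^{s-1}(2^{\dim\pi_s}-1),$$
which is the codimension of $I$. Since $\psi_e$ is surjective, $I=\ker\psi_e$. \qed

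\subsection{The exceptional orbits}

The tables of Green functions \cite{shoji}, \cite{beynon-spaltenstein} give the first four columns below, and Theorem \ref{thm:main} gives the last. There a pair $(i,m)$ records exterior degree $i$ and cohomological degree $m$.
$$
\begin{array}{c|c|c|c|c}
e & A(e) & M_e(V) & \dim\pi_2 & \text{bidegrees of }\ker\psi_e\\ \hline
F_4(a_3) & S_4 & q+q^3\pi_2 & 2 & (2,12),\ (3,14)\\
E_8(a_7) & S_5 & q+q^5\pi_2 & 4 & (4,40),\ (5,42)
\end{array}
$$
In both cases $\det\pi_2$ is the sign character. The corresponding local system $\cL_{\mathrm{sgn}}$ is cuspidal \cite{lusztig:ic}.

Recall that $\spr_V$ is a shift of the intersection cohomology complex of the closure of the subregular orbit. Its exterior powers are again semisimple complexes:

\begin{corollary}\label{cor:sheaf}
In $D_G^b(\nil)$ we have $\wedge^i\spr_V\simeq\spr_{\wedge^iV}$, except for $i=2,3$ in type $F_4$ and $i=4,5$ in type $E_8$. In those four cases
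$$\wedge^i\spr_V\simeq\spr_{\wedge^iV}\oplus j_!\cL_{\mathrm{sgn}}[-m],$$
where $j$ is the inclusion of the exceptional orbit and $(i,m)$ is as in the table.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, the morphism $\theta^i$ of Section \ref{sec:theta} is an isomorphism on all stalks, except in the four cases. In those cases there is a distinguished triangle
$$j_!\cL_{\mathrm{sgn}}[-m]\longrightarrow\wedge^i\spr_V\longrightarrow\spr_{\wedge^iV}\longrightarrow.$$
The first term lies in $D_1$ by Lemma \ref{lem:block}, and the third lies in $D_0$. So the triangle splits. (Cuspidal local systems are clean \cite[\S4]{rider-russell}, so the extra summand is a shifted simple perverse sheaf.)
\end{proof}

\begin{remark}
Theorem \ref{thm:main} shows that $\ker\psi_e$ is exactly the sum of the isotypic components of $\wedge^*M_e(V)$ that are missing from the Springer correspondence. We do not have a uniform proof of this statement.

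Such a proof would have to use more than the amenability of $V$, because the statement is false for general amenable $U$. In $F_4$, one linear character $U$ of $W$ is attached to $F_4(a_3)$ and the three-dimensional representation $\phi=[2,1,1]$ of $S_4$ \cite[\S13.3]{carter}. Here $M_e(U)\simeq\phi$ while $\wedge^2U=0$. So the kernel of $\psi_{e,U}$ contains $\wedge^2\phi\simeq\phi$.
\end{remark}

\begin{remark}
Suppose that every copy of $V$ in $H^*(\flag_e)$ lies in the image of $H^*(\flag)$. By Theorem \ref{thm:onto}, the same is then true of every copy of every $\wedge^iV$. This implication was left open in the remark closing Section 4 of \cite{sommers}.
\end{remark}

\section{Logarithmic vector fields}

We return to the notation of Section \ref{sec:levi}. The arrangement $\cA^J$ consists of the hyperplanes in $X$ defined by the nonzero restrictions of roots. The module $D(\cA^J)\subset S_X\otimes X$ consists of the polynomial vector fields on $X$ that are tangent to all of these hyperplanes. We grade it by the degree of the coefficients.

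\subsection{\texorpdfstring{Proof of Theorem \ref{thm:levi}(2)}{The identification}}

By (\ref{eq:eval}), $\tM(V)$ is a graded submodule of $S_X\otimes X$. We show that it equals $D(\cA^J)$.

Let $Y$ be a hyperplane of $\cA^J$ and let $Z'\subset Z$ be the corresponding subtorus. Its centralizer $L'$ is a Levi subgroup containing $L$. The Weyl group $W'$ of $L'$ satisfies $V^{W'}=Y$. The variety $\flag_e\cap L'B/B$ is the Springer fiber of $e$ for $L'$, so it is connected. It is fixed pointwise by $Z'$, and it contains the $Z$-fixed points indexed by $W_J\backslash W'$. Therefore $h(w)$ and $h(1)$ have the same restriction to $Y$, for all $h\in\bH$ and $w\in W'$.

For $\xi\in\tM(V)$ we have $\xi(w)=w^{-1}\xi(1)$. It follows that the restriction of $\xi(1)$ to $Y$ takes values in $V^{W'}=Y$. This proves $\tM(V)\subset D(\cA^J)$.

Since $\tM(V)$ is free, it is the intersection of its localizations at the primes of height one. (If $X=0$ there is nothing to prove.) So it suffices to show that $D(\cA^J)\subset\tM(V)_\p$ for each such prime $\p$. By (\ref{eq:local}), $\tM(V)_\p$ contains the constant vector fields with values in $V^{W_\p}$. It also contains the Euler field, which is the image of the identity element of $V^*\otimes V\subset S\otimes V$.

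If $\p$ does not define a hyperplane of $\cA^J$, then $W_\p=W_J$, and these constant fields generate all of $(S_X)_\p\otimes X$. If $\p$ defines the hyperplane $Y$, then $V^{W_\p}=Y$. In this case the constant fields along $Y$ and the Euler field generate, over $(S_X)_\p$, all vector fields tangent to $Y$. In both cases the inclusion follows. \qed

\subsection{Exponents}

We obtain a common proof of three known results, which is independent of Theorem \ref{thm:count}.

\begin{corollary}\label{cor:free}
Let $e$ be regular in $\levi_J$, and let $a_1,\dots,a_{n-|J|}$ be the $q$-degrees of a homogeneous basis of $M_e(V)$. Then:
\begin{enumerate}
\item the arrangement $\cA^J$ is free;
\item its exponents are the $a_j$, and its characteristic polynomial is $\prod_j(t-a_j)$;
\item $\sum_{i,m}\dim(H^{2m}(\flag_e)\otimes\wedge^iV)^W\,y^iq^m=\prod_j(1+yq^{a_j})$.
\end{enumerate}
\end{corollary}

\begin{proof}
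The module $D(\cA^J)=\tM(V)$ is free of rank $n-|J|$, and its reduction is $M_e(V)$. Together with Terao's factorization theorem \cite{terao}, this gives (1) and (2). Part (3) follows from Theorem \ref{thm:levi}(1).
\end{proof}

\begin{remark}
Part (1) was proved case by case by Orlik and Terao \cite{orlik-terao}, and uniformly by Broer \cite{broer} and Douglass \cite{douglass}. Part (2) was established by computation in \cite{lehrer-shoji} and \cite{spaltenstein}; Sommers \cite{sommers} explained it using Theorem \ref{thm:count} and rational Cherednik algebras. Part (3) is the original conjecture of Lehrer and Shoji, first proved in all types in \cite{sommers}. Theorem \ref{thm:levi} lifts these equalities of exponents to an isomorphism of algebras
$$(H_Z^*(\flag_e)\otimes\wedge^*V)^W\simeq\wedge^*_{S_X}D(\cA^J).$$
\end{remark}

\begin{thebibliography}{99}

\bibitem{bernstein-lunts} J. Bernstein and V. Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

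\bibitem{beynon-spaltenstein} W. M. Beynon and N. Spaltenstein, \emph{Green functions of finite Chevalley groups of type $E_n$ $(n=6,7,8)$}, J. Algebra 88 (1984), 584--614.

\bibitem{borho-mac} W. Borho and R. MacPherson, \emph{Repr\'esentations des groupes de Weyl et homologie d'intersection pour les vari\'et\'es nilpotentes}, C. R. Acad. Sci. Paris 292 (1981), 707--710.

\bibitem{broer} A. Broer, \emph{Lectures on decomposition classes}, in Representation theories and algebraic geometry (Montreal, 1997), Kluwer, 1998, 39--83.

\bibitem{carrell-kaveh} J. Carrell and K. Kaveh, \emph{Springer's Weyl group representation via localization}, arXiv:1505.06404.

\bibitem{carter} R. W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem{chriss-ginzburg} N. Chriss and V. Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

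\bibitem{dlp} C. De Concini, G. Lusztig and C. Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. 1 (1988), 15--34.

\bibitem{douglass} J. M. Douglass, \emph{The adjoint representation of a reductive group and hyperplane arrangements}, Represent. Theory 3 (1999), 444--456.

\bibitem{goresky-mac} M. Goresky and R. MacPherson, \emph{On the spectrum of the equivariant cohomology ring}, Canad. J. Math. 62 (2010), 262--283.

\bibitem{gutkin} E. A. Gutkin, \emph{Matrices connected with groups generated by mappings}, Funct. Anal. Appl. 7 (1973), 153--154.

\bibitem{henderson} A. Henderson, \emph{Exterior powers of the reflection representation in the cohomology of Springer fibres}, C. R. Math. Acad. Sci. Paris 348 (2010), 1055--1058.

\bibitem{jmw} D. Juteau, C. Mautner and G. Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. 27 (2014), 1169--1212.

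\bibitem{kato} S. Kato, \emph{An algebraic study of extension algebras}, Amer. J. Math. 139 (2017), 567--615.

\bibitem{kumar-procesi} S. Kumar and C. Procesi, \emph{An algebro-geometric realization of equivariant cohomology of some Springer fibers}, J. Algebra 368 (2012), 70--74.

\bibitem{lehrer-michel} G. I. Lehrer and J. Michel, \emph{Invariant theory and eigenspaces for unitary reflection groups}, C. R. Math. Acad. Sci. Paris 336 (2003), 795--800.

\bibitem{lehrer-shoji} G. I. Lehrer and T. Shoji, \emph{On flag varieties, hyperplane complements and Springer representations of Weyl groups}, J. Austral. Math. Soc. Ser. A 49 (1990), 449--485.

\bibitem{lusztig:green} G. Lusztig, \emph{Green polynomials and singularities of unipotent classes}, Adv. Math. 42 (1981), 169--178.

\bibitem{lusztig:ic} G. Lusztig, \emph{Intersection cohomology complexes on a reductive group}, Invent. Math. 75 (1984), 205--272.

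\bibitem{lusztig:V} G. Lusztig, \emph{Character sheaves V}, Adv. Math. 61 (1986), 103--155.

\bibitem{os:unitary} P. Orlik and L. Solomon, \emph{Unitary reflection groups and cohomology}, Invent. Math. 59 (1980), 77--94.

\bibitem{orlik-terao} P. Orlik and H. Terao, \emph{Coxeter arrangements are hereditarily free}, T\^ohoku Math. J. 45 (1993), 369--383.

\bibitem{reiner-sommers} V. Reiner and E. Sommers, \emph{Weyl group $q$-Kreweras numbers and cyclic sieving}, Ann. Comb. 22 (2018), 819--874.

\bibitem{rider-russell} L. Rider and A. Russell, \emph{Perverse sheaves on the nilpotent cone and Lusztig's generalized Springer correspondence}, Proc. Sympos. Pure Math. 92, Amer. Math. Soc., 2016; arXiv:1409.7132.

\bibitem{shoji} T. Shoji, \emph{On the Green polynomials of a Chevalley group of type $F_4$}, Comm. Algebra 10 (1982), 505--543.

\bibitem{solomon} L. Solomon, \emph{Invariants of finite reflection groups}, Nagoya Math. J. 22 (1963), 57--64.

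\bibitem{sommers} E. Sommers, \emph{Exterior powers of the reflection representation in Springer theory}, Transform. Groups 16 (2011), 889--911; arXiv:1008.1180.

\bibitem{spaltenstein} N. Spaltenstein, \emph{On the reflection representation in Springer's theory}, Comment. Math. Helv. 66 (1991), 618--636.

\bibitem{springer} T. A. Springer, \emph{Trigonometric sums, Green functions of finite groups and representations of Weyl groups}, Invent. Math. 36 (1976), 173--207.

\bibitem{terao} H. Terao, \emph{Generalized exponents of a free arrangement of hyperplanes and Shepherd--Todd--Brieskorn formula}, Invent. Math. 63 (1981), 159--179.

\end{thebibliography}

\end{document}
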